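\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}^1}

\title[Distinction of the Steinberg representation]{Distinction of the Steinberg representation: a proof on the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over a nonarchimedean local field $F$, and let $E/F$ be a Galois quadratic extension. Prasad conjectured that exactly one character of $G(F)$, given by an explicit formula, is a quotient of the Steinberg representation of $G(E)$, and that its multiplicity is $1$. Court\`es proved this for tamely ramified extensions by a detailed study of the Bruhat-Tits building. We give a short proof using invariant distributions on the flag variety. It treats all root systems and all extensions $E/F$ at once, in every characteristic.
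\end{abstract}
\maketitle

\section{Introduction}

Let $E/F$ be a Galois quadratic extension of nonarchimedean local fields, and consider a connected reductive $F$-group $G$, with groups of points $G_F\subset G_E$. Given a character $\chi$ of $G_F$, a smooth complex representation $\pi$ of $G_E$ is called {\em $\chi$-distinguished} when $\Hom_{G_F}(\pi,\chi)\neq 0$. We are concerned here with the case where $\pi$ is the Steinberg representation $St_E$.

For $G=GL_2$, Prasad showed in \cite{pr0} that $St_E$ is distinguished by $\eta\circ\det$, where $\eta$ is the quadratic character of $F^*$ attached to $E$, and not by the trivial character. He later defined a quadratic character $\chi$ of $G_F$, first for quasisplit groups (\cite{pr}) and then in general (\cite{pr2}), and made the following prediction:

\begin{conj}[Prasad]
For a character $\chi'$ of $G_F$, the space $\Hom_{G_F}(St_E,\chi')$ has dimension $1$ if $\chi'=\chi$, and is zero otherwise.
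\end{conj}

Anandavardhanan and Rajan (\cite{ar}) settled the case of $GL_n$ in characteristic $0$, and Matringe (\cite{mat}) that of its inner forms in characteristic different from $2$. For split groups, the unramified case is due to Broussous and Court\`es (\cite{bc}, \cite{cou2}) and the tamely ramified case to Court\`es (\cite{cou3}). These three papers work with harmonic cochains on the Bruhat-Tits building, a method which has since been applied to other symmetric pairs in odd residual characteristic by Wang and Zou (\cite{wz}) and by Shtotland (\cite{sht}). In characteristic $0$, Beuzart-Plessis (\cite{bp}) has proved the conjecture for every $G$ by means of a local trace formula.

Our purpose is to give a short proof of the two main theorems of \cite{cou3}. The hypothesis of tame ramification made there will not be needed, and the characteristic of $F$ is arbitrary.

\begin{theo}\label{th1}
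If $G$ is split over $F$, then $\Hom_{G_F}(St_E,\chi)\neq 0$.
\end{theo}

\begin{theo}\label{th2}
If $G$ is split over $F$, then $\dim\Hom_{G_F}(St_E,\chi)\leq 1$, and $\Hom_{G_F}(St_E,\chi')=0$ for every character $\chi'\neq\chi$ of $G_F$.
\end{theo}

A linear form on $St_E$ is a distribution on the flag variety $X$ of $G_E$ whose direct image on the partial flag variety $X_\alpha$ vanishes for every simple root $\alpha$. We determine those which are invariant under $H_F$, where $H$ is the simply connected cover of the derived group of $G$. The nonopen orbits of $H_F$ have nonunimodular stabilizers, and this allows us to disregard them, for existence as well as for uniqueness. The open orbits in $X$ are indexed by the vertices of a cube, with one coordinate for each simple root fixed by the opposition involution. An invariant distribution is therefore a function on that cube. A computation on the projective line shows that it factors through $St_E$ exactly when that function is odd in each coordinate. The product of the coordinates is the only such function up to a scalar, and $G_F$ acts on it by $\chi$. The proof needs no case-by-case analysis, no estimate and no analytic continuation.

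The closest earlier work is \cite{mat}. The plan of using the orbits on flag varieties and reducing to rank one is carried out there for inner forms of $GL_n$, where $G_F$ has a single open orbit and existence rests on the meromorphic continuation theorem of Blanc and Delorme (\cite{bd}). Matringe suggests that the method should extend, and credits Prasad with the observation that the intermediate orbits support no equivariant form in general; proposition \ref{unimod} is a form of that observation. What we add is the treatment of several open orbits and of the relations between them, together with a direct construction of the linear form.

Three other ingredients have known sources. Lemma \ref{ext} is an elementary version of the usual argument by vanishing of $\operatorname{Ext}^1$ (see \cite{bd}, \cite{hs}). The functions $d_\alpha$ of section 4 are the analogues of the principal minors of a hermitian matrix, which serve a similar purpose in \cite{flo}. Finally, a cube of signs already occurs in \cite[section 6]{cou3}, where it indexes classes of chambers and is studied type by type. We use no result of \cite{cou3}.

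Section 2 fixes the notations and lists the general facts we need, and section 3 recalls the character $\chi$. We describe the orbits in section 4 and the invariant distributions in section 5. In section 6 we find which of these factor through $St_E$, and in section 7 we deduce both theorems.

\section{Notations}

Let $\Gamma=\operatorname{Gal}(E/F)$. We write $z\mapsto\bar z$ for its nontrivial element, and $N(z)=z\bar z$; the character $\eta$ has kernel $N(E^*)$. Let $\varpi$ be a uniformizer of $F$, let $q$ be the cardinality of its residual field and let $|\cdot|$ be its normalized absolute value. The rings of integers are $\mathcal O_F$ and $\mathcal O_E$, and $\mathfrak p_E$ is the maximal ideal of $\mathcal O_E$. Groups of points are indicated by a subscript $F$ or $E$.

From now on $G$ is split, with a split maximal torus $T_0$. Let $H$ be the simply connected cover of its derived group; $G$ acts on $H$ by conjugation. Let $T$ be the inverse image of $T_0$ in $H$, and let $B=TU$ and $TU^-$ be opposite Borel subgroups containing it. We denote by $U_\beta$ the root subgroups, by $\Delta$ the set of simple roots and by $\omega_\alpha$, $\alpha\in\Delta$, the fundamental weights, viewed as characters of $B$. The $\omega_\alpha$ form a basis of the character group of $T$, and their sum is the half-sum $\rho$ of the positive roots. With $w_0$ the longest element of the Weyl group, set:
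\[\alpha^*=-w_0\alpha,\qquad \Delta_0=\{\alpha\in\Delta:\alpha^*=\alpha\}.\]
We have $-w_0\omega_\alpha=\omega_{\alpha^*}$. Our reference for algebraic groups is \cite{bor}.

For a locally compact totally disconnected space $Y$, let $\D(Y)$ be the space of distributions on $Y$, that is, the linear dual of $C_c^\infty(Y)$. For $\alpha\in\Delta$, let $P_\alpha$ be the parabolic subgroup generated by $B$ and $U_{-\alpha}$, and consider the projection:
\[\pi_\alpha:X=H_E/B_E\longrightarrow X_\alpha=H_E/P_{\alpha,E}.\]
The points of these compact spaces are identified with parabolic $E$-subgroups of $H$, so that $G_E$ acts on them. The Steinberg representation is:
\[St_E=C^\infty(X)\Big/\sum_{\alpha\in\Delta}\pi_\alpha^*C^\infty(X_\alpha).\]
Its linear dual is thus the space $\Harm$ of all $\mu\in\D(X)$ such that $(\pi_\alpha)_*\mu=0$ for every $\alpha$. We call these distributions {\em harmonic}.

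A {\em density} on an open subset of $X$ is a locally constant function $\phi$ on its inverse image in $H_E$ such that $\phi(gb)=|N(\rho(b))|^{-2}\phi(g)$ for $b\in B_E$. Densities with compact support have an $H_E$-invariant integral $\int_X\phi=\int_{U_E^-}\phi(u)\,du$, and we identify any density $\phi$ with the distribution $f\mapsto\int_Xf\phi$. Densities on $X_\alpha$ are defined likewise, with the modulus character of $P_{\alpha,E}$. When $H=SL_2$, a density on $X=\PP(E)$ is a function $\phi(v)$ of the first column $v$ of $g$, and its pullback by $k\in GL_2(E)$ is $|N(\det k)|\phi(kv)$.

We use four standard facts about a continuous action of the unimodular group $H_F$ on a nonempty space $Y$ as above. The first three are in \cite[\S\S 1--2]{bz}, and the last is the Frobenius descent of \cite[1.5]{ber}. The superscript $\infty$ denotes smooth vectors.
\begin{itemize}
\item[{\bf (D1)}] If there are finitely many orbits, one of them is open, and each is locally closed and homeomorphic to the quotient of $H_F$ by a stabilizer.
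\item[{\bf (D2)}] If $O\subset Y$ is closed and $H_F$-stable, the following sequence is exact:
\[0\to\D(O)^\infty\to\D(Y)^\infty\to\D(Y-O)^\infty\to 0.\]
\item[{\bf (D3)}] For a closed subgroup $Q$ of $H_F$, the module $\D(H_F/Q)^\infty$ is the unnormalized smooth induction $\Ind_Q^{H_F}\delta$, where $\delta$ is the modulus character of $Q$ (or its inverse, according to conventions). Evaluation at $1$ identifies $\Hom_{H_F}(M,\Ind_Q^{H_F}\delta)$ with $\Hom_Q(M,\delta)$ for every smooth $H_F$-module $M$. In particular, $\D(H_F/Q)^{H_F}$ is a line if $Q$ is unimodular, and is zero otherwise.
\item[{\bf (D4)}] Let $Q$ be unimodular, let $dx$ be an invariant measure on $H_F/Q$, and let $Y\to H_F/Q$ be a continuous equivariant map with fiber $Y_1$ over the origin. Then the formula
\[\mu(f)=\int_{H_F/Q}\nu\bigl(y\mapsto f(xy)\bigr)\,dx\]
defines a bijection $\nu\mapsto\mu$ from $\D(Y_1)^Q$ to $\D(Y)^{H_F}$.
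\end{itemize}

\section{The character $\chi$}

Let $Z$ be the center of $H$. As $2\rho$ is a sum of roots, $\rho$ maps $Z$ to $\mu_2$. The Prasad character $\chi$ is the following composite, in which cohomology is flat cohomology:
\[G_F\to(H/Z)_F\to H^1(F,Z)\xrightarrow{\ \rho\ }H^1(F,\mu_2)=F^*/(F^*)^2\xrightarrow{\ \eta\ }\{\pm 1\}.\]
We only need the description below, which is the one taken as a definition in \cite{cou3}.

\begin{prop}\label{char}
The group $G_F$ is generated by $T_{0,F}$ and the image of $H_F$. Every character of $G_F$ is trivial on that image, and $\chi(s)=\eta((2\rho)(s))$ for $s\in T_{0,F}$.
\end{prop}

The first assertion follows from the Bruhat decomposition. The group $H_F$ is generated by copies of the perfect group $SL_2(F)$, which gives the second. Finally, the class of $s$ in $H^1(F,Z)$ is the torsor of its lifts from $T/Z$ to $T$, and $\rho$ maps that torsor to the torsor of square roots of $(2\rho)(s)$. $\Box$

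\section{The orbits of $H_F$}

\subsection{The stabilizers}

We say that a parabolic $E$-subgroup $P$ of $H$ is {\em transverse} if $P$ and $\bar P$ are opposite. The transverse points form $H_F$-stable open subsets $X^0\subset X$ and $X_\alpha^0\subset X_\alpha$.

For any $P$, the intersection $S=P\cap\bar P$ is a smooth connected $F$-subgroup of maximal rank of $H$, hence contains a maximal torus $T_1$ of $H$ defined over $F$ (\cite[14.22, 18.2, 20.7]{bor}). The stabilizer of $P$ in $H_F$ is $S_F$.

\begin{prop}\label{unimod}
The group $S_F$ is unimodular if and only if $P$ is transverse.
\end{prop}

If $P$ is transverse, $S$ is reductive and $S_F$ is unimodular. For the converse, let $\lambda$ (resp. $\lambda'$) be the sum of the $\beta^\vee$, where $\beta$ runs over the roots of $T_1$ in the unipotent radical of $P$ (resp. $\bar P$). The roots of $P$ are those for which $\langle\beta,\lambda\rangle\geq 0$, and similarly for $\bar P$ and $\lambda'$. The cocharacter $\xi=\lambda+\lambda'$ is defined over $F$, and the determinant of $\xi(\varpi)\in S_F$ on the Lie algebra of $S$ is $\varpi^j$, with:
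\[j=\sum_{\langle\beta,\lambda\rangle\geq 0,\ \langle\beta,\lambda'\rangle\geq 0}\bigl(\langle\beta,\lambda\rangle+\langle\beta,\lambda'\rangle\bigr).\]
If $S_F$ is unimodular, then $j=0$. A root which is positive on one of $\lambda,\lambda'$ must then be negative on the other, so $P$ and $\bar P$ are opposite. $\Box$

\medskip

In characteristic different from $2$, the next result is a special case of \cite[corollary 6.16]{hw}. The usual argument works in general, and we recall it.

\begin{prop}\label{finite}
The group $H_F$ has finitely many orbits on $X$, hence also on each $X_\alpha$.
\end{prop}

Fix $P\in X$ and keep the above notations. As $H_E$ has finitely many orbits on $X\times X$, it is enough to consider the points $P'$ such that $(P',\bar P')=g(P,\bar P)$ for some $g\in H_E$. The element $g^{-1}\bar g$ is then a $1$-cocycle of $\Gamma$ in $S_E$, and its class determines the $H_F$-orbit of $P'$. So we need $H^1(\Gamma,S_E)$ to be finite.

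The torus $T_1$ splits over $E$, and $S=T_1R$ with $R$ unipotent. Filter $R_E$ by the subgroups generated by the root subgroups of $S$ with $\langle\beta,\xi\rangle\geq i$. The successive quotients are $E$-vector spaces on which $S_E$ acts linearly and $\Gamma$ semilinearly. By Hilbert's theorem 90, every twist of $R_E$ by a cocycle of $S_E$ has trivial $H^1$. Hence $H^1(\Gamma,S_E)$ injects into $H^1(\Gamma,T_{1,E})$, which by the Tate-Nakayama theorem is the finite group $\widehat H^{-1}(\Gamma,X_*(T_1))$. $\Box$

\subsection{The transverse orbits}

For $g\in H_E$, set $g^*=\bar g^{-1}$. Note that $g^*g=g'^*g'$ if and only if $g'\in H_Fg$. The inverse image of $X^0$ in $H_E$ is:
\[\Omega=\{g\in H_E: g^*g\in B_Ew_0B_E\}.\]
This set is nonempty. Indeed, the condition $u_1^{-1}u_2\in Bw_0B$ defines a nonempty Zariski open subset of the affine space $U^-\times U^-$, and the pairs $(\bar u,u)$, $u\in U_E^-$, are Zariski dense in that space.

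Let $g\in\Omega$. As $g^*g$ is fixed by the anti-involution $*$, the uniqueness in the Bruhat decomposition gives:
\[g^*g=u^*n(g)u,\qquad n(g)^*=n(g),\]
where $u\in U_E$ and $n(g)$ is a representative of $w_0$. We call $g$ {\em reduced} if $u=1$. Replacing $g$ by $gu^{-1}$ makes it reduced, and changes neither $gB_E$ nor $n(g)$.

Fix $g_0\in\Omega$ and define:
\[t(g)=n(g_0)^{-1}n(g)\in T_E,\qquad d_\alpha(g)=\omega_\alpha(t(g)),\qquad d(g)=\rho(t(g))=\prod_{\alpha\in\Delta}d_\alpha(g).\]
The equality $n(g)^*=n(g)$ reads $t(g)=w_0(\overline{t(g)})^{-1}$, and we have $n(gs)=s^*n(g)s$ for $s\in T_E$. Consequently, for $x\in H_F$ and $b\in B_E$:
\begin{equation}\label{minors}
d_{\alpha^*}(g)=\overline{d_\alpha(g)},\qquad d_\alpha(xgb)=\overline{\omega_{\alpha^*}(b)}\,\omega_\alpha(b)\,d_\alpha(g).
\end{equation}
In particular $d(g)\in F^*$ and $d(xgb)=N(\rho(b))d(g)$, so that {\em $|d|^{-2}$ is a positive $H_F$-invariant density on $X^0$}. Moreover, when $\alpha\in\Delta_0$, the element $d_\alpha(g)$ lies in $F^*$ and its class modulo norms depends only on $H_FgB_E$. We thus get a locally constant $H_F$-invariant map:
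\[\sigma:X^0\longrightarrow\Sigma=\{\pm 1\}^{\Delta_0},\qquad\sigma(g)=\bigl(\eta(d_\alpha(g))\bigr)_{\alpha\in\Delta_0}.\]
(If $\Delta_0$ is empty, $\Sigma$ has one element.) Let $e_\alpha$ be the element of $\Sigma$ whose only negative coordinate is the one of index $\alpha$.

\begin{prop}\label{orbits}
The nonempty fibers of $\sigma$ are the $H_F$-orbits in $X^0$. In particular these orbits are open.
\end{prop}

Assume $\sigma(g)=\sigma(g')$. We define $s\in T_E$ by its coordinates $\omega_\alpha(s)$. For $\alpha\in\Delta_0$, take $\omega_\alpha(s)$ of norm $d_\alpha(g')/d_\alpha(g)$. For each pair $\{\alpha,\alpha^*\}$ of distinct roots, take $\omega_\alpha(s)=d_\alpha(g')/d_\alpha(g)$ and $\omega_{\alpha^*}(s)=1$. By (\ref{minors}), $n(gs)=n(g')$. Without changing the cosets $gB_E$ and $g'B_E$, we may therefore assume that $g$ and $g'$ are reduced and that $n(g)=n(g')$. Then $g^*g=g'^*g'$, hence $g'\in H_Fg$. $\Box$

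\subsection{The fibers of $\pi_\alpha$}

\begin{lemma}\label{base}
The set $X_\alpha^0$ is empty if $\alpha\notin\Delta_0$, and equals $\pi_\alpha(X^0)$ if $\alpha\in\Delta_0$.
\end{lemma}

For $P\in X_\alpha$, the group $\bar P$ is conjugate to $P_\alpha$, while the opposites of $P$ are conjugate to $P_{\alpha^*}$. This proves the first assertion. If $\alpha\in\Delta_0$, then $P_\alpha$ and $w_0P_\alpha w_0^{-1}$ are opposite, so $\pi_\alpha(X^0)\subset X_\alpha^0$. Conversely, let $P\in X_\alpha^0$. The variety of Borel subgroups of the Levi factor $P\cap\bar P$ is a conic over $F$ which splits over $E$, so it has an $E$-point distinct from its conjugate. In semisimple rank one, distinct Borel subgroups are opposite; the corresponding Borel subgroup of $P$ is therefore transverse. $\Box$

\medskip

Now fix $\alpha\in\Delta_0$ and a reduced $g\in\Omega$. Identify the group generated by $U_{\pm\alpha}$ with $SL_2$, in such a way that $U_\alpha$ is upper and $U_{-\alpha}$ lower triangular. The fiber of $\pi_\alpha$ through $gB_E$ consists of the points $gmB_E$, $m\in SL_2(E)$. We identify it with $\PP(E)$ by means of the first column $v=(v_1,v_2)$ of $m$.

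\begin{lemma}\label{fiber}
There is a hermitian form $h(v)=N(v_1)+cN(v_2)$, with $c\in F^*$, such that:
\begin{itemize}
\item $gm\in\Omega$ if and only if $h(v)\neq 0$, and in that case $t(gm)=t(g)\alpha^\vee(h(v))$;
\item $gmg^{-1}\in H_F$ for every $m$ in the special unitary group $SU(h)$.
\end{itemize}
\end{lemma}

Set $n=g^*g$. Since $n^*=n$, the map $\iota:y\mapsto n^{-1}y^*n$ is an anti-involution of $H_E$, and since $w_0\alpha=-\alpha$, it exchanges $U_{\alpha,E}$ and $U_{-\alpha,E}$. Thus $m\mapsto\iota({}^t\bar m)$ is an algebraic automorphism of $SL_2$ over $E$ which preserves both root subgroups. It follows that $\iota(m)=J^{-1}\,{}^t\bar mJ$ for some $J=\operatorname{diag}(1,c)$ with $c\in E^*$, and $\iota^2=1$ forces $\bar c=c$. We have:
\[(gm)^*gm=n\,\iota(m)m,\]
and the upper left entry of $\iota(m)m$ is $h(v)$.

If $h(v)\neq 0$, then $\iota(m)m\in U_{-\alpha}\alpha^\vee(h(v))U_\alpha$. As $nU_{-\alpha}=U_\alpha n$, we get $gm\in\Omega$ and $n(gm)=n\alpha^\vee(h(v))$. If $h(v)=0$, then $\iota(m)m\in s_\alpha B$, with $s_\alpha$ the reflection attached to $\alpha$; so $(gm)^*gm\in w_0s_\alpha B$ and $gm\notin\Omega$. Finally, if $m\in SU(h)$, then $\iota(m)m=1$, hence $gm\in H_Fg$. $\Box$

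\medskip

The form $h$ is the reduced norm of a quaternion algebra over the nonarchimedean local field $F$, so it takes every value in $F^*$. By the lemma, $\sigma(gm)$ is $\sigma(g)$ when $\eta(h(v))=1$ and $e_\alpha\sigma(g)$ when $\eta(h(v))=-1$. The image of $\sigma$ is thus stable under every $e_\alpha$, and we obtain:

\begin{cor}\label{cube}
The map $\sigma$ induces a bijection from $H_F\backslash X^0$ onto $\Sigma$.
\end{cor}

\section{The $H_F$-invariant distributions}

We now show that an invariant distribution on $X$ can be prescribed freely on $X^0$, and is then determined. We begin with the addition of a single orbit.

\begin{lemma}\label{ext}
Let $H_F$ act on a locally compact totally disconnected space $Y$, and let $O\simeq H_F/Q$ be a closed orbit with $Q$ not unimodular. The restriction map $\D(Y)^{H_F}\to\D(Y-O)^{H_F}$ is injective. It is bijective if every commutator of $Q$ lies in a compact subgroup of $Q$.
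\end{lemma}

By {\bf (D3)}, the module $I=\D(O)^\infty$ is $\Ind_Q^{H_F}\delta$ with $\delta\neq 1$. Hence $I^{H_F}=0$, and injectivity follows from {\bf (D2)}.

Let $\mu$ be a nonzero invariant distribution on $Y-O$, and let $M$ be the inverse image of $\mathbb C\mu$ in $\D(Y)^\infty$. We have to split the exact sequence of $H_F$-modules:
\[0\to I\to M\to\mathbb C\mu\to 0.\]
Let $I_0$ be the kernel of the evaluation map $I\to\delta$. Then $M/I_0$ is a smooth two-dimensional representation of $Q$, with subrepresentation $\delta$ and trivial quotient. A compact subgroup of $Q$ acts on it semisimply and lies in the kernel of $\delta$, hence acts trivially. By hypothesis, $Q$ then acts through an abelian group, and so preserves the two eigenlines of any element on which $\delta\neq 1$. Therefore the evaluation map extends to a $Q$-morphism $M\to\delta$. By {\bf (D3)}, this comes from an $H_F$-morphism $M\to I$ which is the identity on $I$. $\Box$

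\begin{prop}\label{restr}
The restriction map $\D(X)^{H_F}\to\D(X^0)^{H_F}$ is bijective, and the restriction maps $\D(X_\alpha)^{H_F}\to\D(X_\alpha^0)^{H_F}$ are injective.
\end{prop}

By proposition \ref{finite} and {\bf (D1)}, we can go from $X^0$ to $X$, or from $X_\alpha^0$ to $X_\alpha$, through a finite chain of open subsets, by adding at each step an orbit which is open in the complement. The added orbit is closed in the new open subset, and its stabilizer is not unimodular by proposition \ref{unimod}. In the case of $X$, the commutators of that stabilizer lie in a conjugate of $U_E$, which is a union of compact subgroups. Lemma \ref{ext} thus applies at every step. $\Box$

\medskip

For a function $\psi:\Sigma\to\mathbb C$, let $\mu_\psi$ be the unique $H_F$-invariant distribution on $X$ whose restriction to $X^0$ is the density:
\[\phi_\psi(g)=\psi(\sigma(g))\,|d(g)|^{-2}.\]
By {\bf (D3)}, the invariant distributions on an orbit in $X^0$ are the multiples of $|d|^{-2}$. With corollary \ref{cube}, this gives:

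\begin{cor}\label{param}
The map $\psi\mapsto\mu_\psi$ is an isomorphism from the space of functions on $\Sigma$ onto $\D(X)^{H_F}$.
\end{cor}

\section{The harmonicity condition}

\subsection{The projective line}

\begin{lemma}\label{line}
Let $h(v)=N(v_1)+cN(v_2)$ with $c\in F^*$, and let $a,b\in\mathbb C$. Let $\nu$ be an $SU(h)$-invariant distribution on $\PP(E)$ whose restriction to the open set $\{h\neq 0\}$ is the density $(a+b\,\eta(h))|h|^{-2}$. Then $\nu(1)=0$ if and only if $a=0$.
\end{lemma}

If $h$ is anisotropic, the set $\{h\neq 0\}$ is the whole line. If $h$ is isotropic, then in a suitable basis it is a multiple of $v_1\bar v_2-\bar v_1v_2$. In that basis $SU(h)=SL_2(F)$ and $\{h\neq 0\}=\PP(E)-\PP(F)$, which is the set $X^0$ for the group $SL_2$. So in both cases, by proposition \ref{restr} in the second, an invariant distribution on $\{h\neq 0\}$ has a unique invariant extension to $\PP(E)$. Let $\nu_0$ and $\nu_1$ be the extensions of $|h|^{-2}$ and $\eta(h)|h|^{-2}$. Then $\nu=a\nu_0+b\nu_1$, and it suffices to prove that $\nu_1(1)=0$ and $\nu_0(1)\neq 0$.

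Choose $y,z\in E$ such that $r=N(y)+cN(z)$ is nonzero and is not a norm. In the original basis, set:
\[k=\begin{pmatrix}y&-c\bar z\\ z&\bar y\end{pmatrix}.\]
Then $h(kv)=rh(v)$ and $\det k=r$. Hence $k$ normalizes $SU(h)$, and pullback by $k$ multiplies the density $\eta(h)|h|^{-2}$ by $|N(r)|\,\eta(r)|r|^{-2}=-1$. By uniqueness it changes $\nu_1$ into $-\nu_1$, so $\nu_1(1)=0$.

If $h$ is anisotropic, $\nu_0$ is a positive density and $\nu_0(1)>0$. Otherwise we use the basis in which $\nu_0$ is an $SL_2(F)$-invariant distribution on $E\cup\{\infty\}$, given by a positive density on $E-F$. It is invariant under the translations by $F$ and under the maps $z\mapsto\varpi^2z$ and $z\mapsto-1/z$. Let $\Lambda$ be an $\mathcal O_F$-lattice in $E$. The sublattice $\Lambda'=(\Lambda\cap F)+\varpi^2\Lambda$ is the disjoint union of $q^2$ translates of $\varpi^2\Lambda$ by elements of $F$, so $\nu_0(\Lambda')=q^2\nu_0(\Lambda)$. Its complement in $\Lambda$ is a nonempty compact open subset of $E-F$, hence:
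\[(1-q^2)\,\nu_0(\Lambda)=\nu_0(\Lambda)-\nu_0(\Lambda')>0.\]
Every lattice thus has negative mass. Since $z\mapsto-1/z$ maps the complement of $\mathcal O_E$ onto $\mathfrak p_E$, we get $\nu_0(1)=\nu_0(\mathcal O_E)+\nu_0(\mathfrak p_E)<0$. $\Box$

\subsection{The general case}

\begin{prop}\label{harm}
The distribution $\mu_\psi$ is harmonic if and only if $\psi(e_\alpha e)=-\psi(e)$ for every $\alpha\in\Delta_0$ and every $e\in\Sigma$.
\end{prop}

The distribution $(\pi_\alpha)_*\mu_\psi$ is $H_F$-invariant, so by proposition \ref{restr} it is zero as soon as it vanishes on $X_\alpha^0$. By lemma \ref{base}, this is automatic when $\alpha\notin\Delta_0$.

Assume $\alpha\in\Delta_0$. By the same lemma, $X_\alpha^0$ is the union of the orbits of the points $P=\pi_\alpha(gB_E)$, with $g\in\Omega$ reduced. Fix such a $g$, and let $O\simeq H_F/Q$ be the orbit of $P$. It is open because $\pi_\alpha$ is an open map, and $Q$ is unimodular by proposition \ref{unimod}. By {\bf (D4)}, there is a $Q$-invariant distribution $\nu$ on $\pi_\alpha^{-1}(P)=\PP(E)$ such that:
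\begin{equation}\label{descent}
\mu_\psi(f)=\int_{H_F/Q}\nu\bigl(m\mapsto f(xgm)\bigr)\,dx,\qquad f\in C_c^\infty(\pi_\alpha^{-1}(O)).
\end{equation}
Taking $f$ constant on the fibers, we see that the restriction of $(\pi_\alpha)_*\mu_\psi$ to $O$ is $\nu(1)\,dx$. By lemma \ref{fiber}, $\nu$ is $SU(h)$-invariant.

We now compute $\nu$ on $\{h\neq 0\}$. The modulus character of $P_E$ is trivial on $Q$, because the determinants of an element of $Q$ on the Lie algebras of the unipotent radicals of $P$ and $\bar P$ are both conjugate and inverse to each other. So there is a density on $O$ equal to $1$ on $H_Fg$, and we may take it as the invariant measure $dx$. For $f\in C_c^\infty(\pi_\alpha^{-1}(O)\cap X^0)$, integrating first along the fibers of $\pi_\alpha$ gives:
\[\mu_\psi(f)=\int_Xf\phi_\psi=\int_{H_F/Q}\Bigl(\int_{\PP(E)}f(xgm)\,\phi_\psi(gm)\Bigr)dx.\]
Compare this with (\ref{descent}). By the uniqueness in {\bf (D4)}, applied to $\pi_\alpha^{-1}(O)\cap X^0$, the restriction of $\nu$ to $\{h\neq 0\}$ is the density $m\mapsto\phi_\psi(gm)$. Setting $e=\sigma(g)$, we have by lemma \ref{fiber}:
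\[\phi_\psi(gm)=|d(g)|^{-2}\Bigl(\frac{\psi(e)+\psi(e_\alpha e)}2+\frac{\psi(e)-\psi(e_\alpha e)}2\,\eta(h(v))\Bigr)|h(v)|^{-2}.\]
By lemma \ref{line}, $\nu(1)=0$ if and only if $\psi(e)+\psi(e_\alpha e)=0$. As $g$ varies, $e$ takes every value in $\Sigma$, and the proposition follows. $\Box$

\begin{cor}\label{dimone}
The space $\Harm^{H_F}$ has dimension $1$. It is spanned by the $H_F$-invariant distribution $\mu$ which extends the density $\phi=\eta(d)|d|^{-2}$.
\end{cor}

The functions $\psi$ satisfying the condition of proposition \ref{harm} are the multiples of the product of the coordinates. Moreover $\prod_{\alpha\in\Delta_0}\eta(d_\alpha)=\eta(d)$, since by (\ref{minors}) each pair $\{\alpha,\alpha^*\}$ of distinct roots contributes a norm to $d$. We conclude with corollary \ref{param}. $\Box$

\section{Proof of the $\chi$-distinction}

It remains to find the action of $G_F$ on the distribution $\mu$ of corollary \ref{dimone}.

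\begin{prop}\label{equiv}
The distribution $\mu$ belongs to $\Hom_{G_F}(St_E,\chi)$.
\end{prop}

By proposition \ref{char}, it is enough to show that pullback by $s\in T_{0,F}$ multiplies $\mu$ by $\eta(r)$, where $r=(2\rho)(s)\in F^*$. The element $s$ acts on $X$ by $gB_E\mapsto sgs^{-1}B_E$. Conjugation by $s$ is an $F$-automorphism of $H$ preserving $U$ and $T$, so it preserves $H_F$ and $\Omega$, and $n(sgs^{-1})=sn(g)s^{-1}$. Hence:
\[\frac{d(sgs^{-1})}{d(g)}=\rho\bigl(n(g)^{-1}sn(g)s^{-1}\bigr)=(w_0\rho-\rho)(s)=r^{-1}.\]
On the other hand, conjugation by $s$ multiplies volumes in $U_E^-$ by $|N(r)|^{-1}=|r|^{-2}$. The pullback of the density $\phi$ is therefore:
\[g\longmapsto|r|^{-2}\phi(sgs^{-1})=\eta(r)\phi(g).\]
So the pullback of $\mu$ is an $H_F$-invariant distribution which agrees with $\eta(r)\mu$ on $X^0$. By proposition \ref{restr}, the two are equal. $\Box$

\medskip

Since $\mu\neq 0$, this proves theorem \ref{th1}. Now let $\chi'$ be any character of $G_F$. It is trivial on the image of $H_F$ by proposition \ref{char}, so corollary \ref{dimone} gives:
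\[\Hom_{G_F}(St_E,\chi')\subset\Harm^{H_F}=\mathbb C\mu.\]
This space thus has dimension at most $1$, and by proposition \ref{equiv} it is zero unless $\chi'=\chi$. This proves theorem \ref{th2}. $\Box$

\end{document}
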